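\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\ii{{\mathbf i}}
\def\one{{\mathbf 1}}
\def\sM{{\mathsf M}}
\def\Gr{{\rm Gr}}
\def\rk{{\rm rk}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Unitary matrices with prescribed moduli]%
      {Counting unitary matrices\\ with prescribed moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
How many $n\times n$ unitary matrices, up to phases of rows and columns,
can share the same generic moduli of entries?  We prove that for $n=4$
the maximum is exactly~$12$.  For every~$n$, an explicit weighted
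degeneration multiplies the classical count $2^{(n-1)(n-2)/2}$ by
$(3/2)^{\lfloor (n-2)^2/4\rfloor}$.  We also solve the complex form of the
problem for every~$n$: the degree of the relative gain array map
$X\mapsto X\circ X^{-T}$ is a sum over matroids, equal to $2$, $12$, $384$
and $74880$ for $n=3,4,5,6$.
\end{abstract}

\maketitle

\section*{Introduction}

Experiments governed by a unitary matrix $U=(u_{ij})$, such as a
scattering matrix or a quark mixing matrix, typically measure only the
probabilities $p_{ij}=|u_{ij}|^2$.  Multiplying rows and columns by phases
leaves these unchanged, and the problem is to find out how much further
ambiguity there is.  It was studied for symmetric matrices by Mennessier
and Nuyts \cite{MN74} and in general by Auberson, Martin and Mennessier
\cite{AMM91}; see \cite{BEKTZ05} for its place in the theory of
unistochastic matrices.  When $n=3$, only complex conjugation remains.
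When $n\geq4$, special moduli admit continuous families of solutions, while
generic moduli admit finitely many.  Evidence was given in \cite{AMM91}
that the finite number can be $2^{n(n-3)/2}$ conjugate pairs, and
Di\c{t}\u{a} \cite{Dit94} obtained this value as a lower bound.  To our
knowledge no larger count has been established for any~$n$, and the
maximum was not known even for $n=4$.

The same equations occur over the complex numbers in control theory and
matrix analysis.  There the entrywise product $X\circ X^{-T}$ of an
invertible matrix with its inverse transpose is called the {\em relative
gain array}.  Describing the inverse images under this map is among the
problems raised by Johnson and Shapiro \cite{JS86}.  Bondal and
Zhdanovskiy \cite{BZ15} recognized these inverse images as the critical
points of a potential.

Here we count on both sides.  On the complex side,
Theorem~\ref{t:degree} expresses the cardinality $D_n$ of a general fiber
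through beta invariants of matroids and Euler characteristics of their
realization spaces.  On the unitary side, write $M_n$ for the largest
number of solutions that occurs on an open set of moduli, with conjugate
solutions counted separately.  The classical value is then
$2^{\binom{n-1}2}$, and Theorem~\ref{t:main} says that
$$
  2^{\binom{n-1}{2}}\,(3/2)^{\lfloor (n-2)^2/4\rfloor}
  \ \leq\ M_n\ \leq\ D_n .
$$
Thus the classical value is not the maximum for any $n\geq4$, and it falls
short by a factor exponential in~$n^2$.  For $n=4$ the two bounds agree,
so that $M_4=12$.

The upper bound rests on Huh's theorem on very affine varieties
\cite{Huh13}.  The closest precedents for our Euler characteristic
calculation are those of Rodriguez and Wang \cite{RW17} for matrices of
rank two, and of \cite{ABFKST23} for configurations of points.  The lower
bound uses two successive degenerations.  The first moves $U$ toward the
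identity and turns solutions into critical points of a cubic function on a
torus.  The second gives each modulus its own order of magnitude, as one
does when constructing real roots of sparse systems \cite{Stu94}.  Our
weights are deliberately not generic.  They contain ties that break the
equations into many copies of the three-node power network, which is known
to have as many as six equilibria \cite{BB82}.

\medskip
We do not determine $M_n$ for $n\geq5$; our results give
$144\leq M_5\leq384$.  It would be interesting to know whether all complex
solutions can be unitary for any such~$n$.

\subsection*{Organization}
Section~\ref{sec:problems} defines $M_n$ and~$D_n$ and relates the latter
to an Euler characteristic, which Section~\ref{sec:matroids} evaluates.
The limit at the identity matrix is taken in Section~\ref{sec:identity}.
Section~\ref{sec:weights} introduces the weights and proves the bounds
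on~$M_n$.

\section{The two counting problems}
\label{sec:problems}

Throughout, $n\geq3$.  Let $\cA$ be the affine space of complex
$n\times n$ matrices all of whose row and column sums equal~$1$, and let
$\cA_\RR$ be its set of real points.  The entries $p_{ij}$ with $i,j<n$
are coordinates on~$\cA$, so $\dim\cA=(n-1)^2$.

Call two unitary matrices {\em equivalent}\/ if one is obtained from the
other by multiplying on the left and right by diagonal unitary matrices.
For $P\in\cA_\RR$ with positive entries, let $N(P)$ be the number,
possibly infinite, of equivalence classes of unitary matrices satisfying
$|u_{ij}|^2=p_{ij}$ for all~$i,j$.

For the complex problem, set
$$
  \Phi(X)_{ij}\ =\ x_{ij}\,(X^{-1})_{ji}
$$
for any invertible matrix~$X$.  Then $\Phi(X)$ lies in~$\cA$, and it does
not change when rows and columns of~$X$ are multiplied by nonzero scalars.
Let $V$ be the variety of invertible complex matrices that have no zero
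entry and whose last row and last column consist of~$1$'s.  Every
invertible matrix without zero entries can be rescaled to exactly one
element of~$V$.  Since $V$ is irreducible of dimension $(n-1)^2$, the
fibers of $\Phi:V\to\cA$ have a constant finite cardinality over some
nonempty Zariski open set $\cA^\circ\subseteq\cA$.

\begin{defn}
Let $D_n$ be the cardinality of these fibers.  Let $M_n$ be the supremum
of the integers~$m$ such that $N(P)\geq m$ for all $P$ in some nonempty
open subset of~$\cA_\RR$, in the Euclidean topology.
\end{defn}

\begin{lemma}\label{l:upper}
If $P\in\cA_\RR\cap\cA^\circ$ has positive entries, then $N(P)\leq D_n$.
Consequently $M_n\leq D_n$.
\end{lemma}
\begin{proof}
A unitary matrix has $\Phi(U)_{ij}=|u_{ij}|^2$, so every solution rescales
to a point of~$V$ lying over~$P$.  Suppose two solutions $U$ and $U'$ give
the same point.  Then $u'_{ij}=a_ib_ju_{ij}$ for nonzero scalars $a_i$
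and~$b_j$, and comparing moduli shows that $|a_ib_j|=1$ for all~$i,j$.  We
may therefore replace $a_i$ and~$b_j$ by $a_i/|a_i|$ and $b_j/|b_j|$, so
$U$ and~$U'$ are equivalent.  The second claim holds because every
nonempty open subset of~$\cA_\RR$ meets~$\cA^\circ$.
\end{proof}

\begin{remark}
Complex conjugation acts on the classes counted by~$N(P)$.  Each class has
a unique member with positive last row and column, so a fixed class
contains a real orthogonal matrix.  As $\dim O(n)<(n-1)^2$, the action is
free for generic~$P$.  Counts taken up to conjugation are therefore half
of ours.  In particular, $2^{n(n-3)/2}$ conjugate pairs amount to
$2^{\binom{n-1}2}$ classes.
\end{remark}

Write $\chi$ for the topological Euler characteristic.  We use the
following result of Huh \cite[Theorem~1]{Huh13}.  If
$Y\subseteq(\CC^*)^k$ is a smooth irreducible closed subvariety of
dimension~$d$, then for general exponents $(c_1,\ldots,c_k)$ the
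form $\sum c_\ell\,d\log y_\ell$ has exactly $(-1)^d\chi(Y)$ zeros on~$Y$.
It applies to~$\Phi$ through the description of the fibers as critical
points, which is due to \cite{BZ15} and which we repeat in the proof
below.

\begin{prop}\label{p:euler}
$D_n=(-1)^{n-1}\chi(V)$.
\end{prop}
\begin{proof}
The functions $x_{ij}$ for $i,j<n$, together with $\det X$, embed $V$ as a
smooth closed subvariety of a torus.  Cramer's rule gives
$x_{ij}\,\partial\log\det X/\partial x_{ij}=\Phi(X)_{ij}$.  Hence for
$c_0\neq0$ the zeros on~$V$ of
$$
  c_0\,d\log\det X+\sum_{i,j<n}c_{ij}\,d\log x_{ij}
$$
form the fiber of~$\Phi$ over the point with coordinates
$p_{ij}=-c_{ij}/c_0$.  This point lies in~$\cA^\circ$ for general
exponents.  Now apply Huh's theorem, noting that $(n-1)^2$ and $n-1$ have
the same parity.
\end{proof}

\section{Euler characteristics and matroids}
\label{sec:matroids}

We evaluate $\chi(V)$ by sieving over the subspaces that contain the rows
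of a matrix.  Two standard properties of complex varieties will be used
freely: $\chi$ is additive over stratifications, and if all fibers of a
morphism $Y\to Y'$ have Euler characteristic~$e$, then
$\chi(Y)=e\,\chi(Y')$.

A subspace $W\subseteq\CC^n$ of dimension~$r$ determines a matroid $\sM$
of rank~$r$ on $\{1,\ldots,n\}$.  The rank $\rk(I)$ of a subset is the
dimension of the span of the coordinates $x_i$, $i\in I$, restricted
to~$W$.  Denote by $\Gr_\sM$ the locally closed subset of the Grassmannian
consisting of all subspaces with matroid~$\sM$.  The torus
$T=(\CC^*)^n/\CC^*\subset\PP^{n-1}$ acts on~$\Gr_\sM$.  When $\sM$ is
connected the action is free, and the quotient variety $R(\sM)$ is the
{\em realization space}.  Its points are the configurations of $n$ labeled
points in~$\PP^{r-1}$ with matroid~$\sM$, up to projective equivalence.

The {\em beta invariant}\/ of~$\sM$ is
$$
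  \beta(\sM)\ =\ (-1)^r\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}\,\rk(I).
$$
By Crapo \cite{Cra67}, for matroids on at least two elements it is
preserved by duality, and it vanishes unless $\sM$ is connected.  The
coordinates indexed by~$I$ vanish on a linear subspace of~$\PP(W)$ with
Euler characteristic $r-\rk(I)$.  Inclusion--exclusion therefore gives
\begin{equation}\label{eq:beta}
  \chi\big(\PP(W)\cap T\big)\ =\ (-1)^{r-1}\beta(\sM).
\end{equation}

\begin{thm}\label{t:degree}
The degree of the relative gain array map is
$$
  D_n\ =\ \sum_{\sM}\,(-1)^{(n-1)(\rk(\sM)-1)}\,\chi\big(R(\sM)\big)\,
  \beta(\sM)^n,
$$
where $\sM$ runs over the connected matroids on $\{1,\ldots,n\}$ that are
realizable over\/~$\CC$.
\end{thm}
\begin{proof}
Let $\widetilde V\supset V$ be the set of all matrices, invertible or not,
that have no zero entry and have $1$'s in the last row and column.  For
$1\leq r\leq n$, let $Z_r$ be the variety of pairs $(X,W)$ in which
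$X\in\widetilde V$ and $W\subseteq\CC^n$ is an $r$-dimensional subspace
containing the rows of~$X$.

First project $Z_r$ to~$\widetilde V$.  The fiber over a matrix of
rank~$k$ is a Grassmannian, empty if $r<k$, whose Euler characteristic is
$\binom{n-k}{n-r}$.  The sum $\sum_r(-1)^{n-r}\binom{n-k}{n-r}$ equals $1$
for $k=n$ and vanishes for $k<n$.  Hence
\begin{equation}\label{eq:sieve}
  \chi(V)\ =\ \sum_{r=1}^n(-1)^{n-r}\chi(Z_r).
\end{equation}

Next project $Z_r$ to the set of subspaces that contain the last row
$\one=(1,\ldots,1)$.  Each of the other $n-1$ rows is an arbitrary point
of $\PP(W)\cap T$, written with last coordinate~$1$.  Put
$G_\sM=\{W\in\Gr_\sM\mid\one\in W\}$.  By~(\ref{eq:beta}),
$$
  \chi(Z_r)\ =\ \sum_{\rk(\sM)=r}\chi(G_\sM)\,
  \big((-1)^{r-1}\beta(\sM)\big)^{n-1},
$$
and only connected matroids contribute.  For such a matroid, the fiber of
$G_\sM\to R(\sM)$ over the orbit of~$W$ is $\{t\in T\mid\one\in tW\}$.
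Inversion in~$T$ identifies this set with $\PP(W)\cap T$, so
$$
  \chi(G_\sM)\ =\ (-1)^{r-1}\beta(\sM)\,\chi\big(R(\sM)\big).
$$
Substitute into~(\ref{eq:sieve}) and use Proposition~\ref{p:euler}.  The
resulting sign has exponent $(n-1)+(n-r)+n(r-1)$, which is congruent to
$(n-1)(r-1)$ modulo~$2$.
\end{proof}

\begin{cor}\label{c:values}
$D_3=2$, $D_4=12$, $D_5=384$, and $D_6=74880$.
\end{cor}
\begin{proof}
Let $D_{n,r}$ be the contribution to Theorem~\ref{t:degree} of the
matroids of rank~$r$; connectedness forces $1\leq r\leq n-1$.  Passing
from $W$ to its annihilator dualizes the matroid, and it preserves the
realization space, the beta invariant and the sign.  Thus
$D_{n,r}=D_{n,n-r}$.  There is one connected matroid of rank~$1$, and it
gives $D_{n,1}=1$.

A connected matroid of rank~$2$ is a partition of $\{1,\ldots,n\}$ into
$a\geq3$ parallel classes.  Its beta invariant is $a-2$
by~(\ref{eq:beta}).  Its realization space is the moduli space of $a$
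distinct points on~$\PP^1$, which has Euler characteristic
$(-1)^{a-3}(a-3)!$.  In terms of Stirling numbers of the second kind,
$$
  D_{n,2}\ =\ \sum_{a=3}^n(-1)^{n-a}\,S(n,a)\,(a-3)!\,(a-2)^n .
$$
In particular,
\begin{align*}
  D_{4,2}&=-6+16=10,\\
  D_{5,2}&=25-320+486=191,\\
  D_{6,2}&=-90+4160-21870+24576=6776.
\end{align*}
It follows that $D_3=1+1$, that $D_4=1+10+1$, and that
$D_5=1+191+191+1$.

For $D_6$ we also need the connected matroids of rank~$3$ on six
elements.  The table sorts them by the number of distinct points in the
plane and by the lines that carry more than two of those points.
$$
\begin{array}{c|l|r|r|r}
\text{points}&\text{lines}&\text{matroids}&\chi(R)&\beta\\\hline
6&\text{none}&1&26&6\\
6&\text{one 3-point line}&20&-6&5\\
6&\text{two 3-point lines sharing a point}&90&2&4\\
6&\text{two 3-point lines sharing none}&10&1&4\\
6&\text{three 3-point lines}&120&-1&3\\
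6&\text{four 3-point lines}&30&1&2\\
6&\text{one 4-point line}&15&2&3\\
6&\text{a 4-point and a 3-point line}&60&-1&2\\
5&\text{none}&15&2&3\\
5&\text{one 3-point line}&150&-1&2\\
5&\text{two 3-point lines}&225&1&1\\
4&\text{none}&65&1&1
\end{array}
$$
The value $26$ for six points in general position is known; see
\cite{ABFKST23}.  The second realization space fibers over the space of
five general points, which has $\chi=2$, with fiber a line minus five
points.  Each of the others is a point, or the moduli space of four or of
five points on~$\PP^1$, or (in the fourth row) the square of the moduli
space of four points.  Collecting terms,
$$
  D_{6,3}=26\cdot6^6-120\cdot5^6+190\cdot4^6-60\cdot3^6-180\cdot2^6+290
  =61326 ,
$$
and $D_6=2+2\cdot6776+61326$.
\end{proof}

\begin{remark}
These numbers can be compared with two earlier results, neither of which
is used here.  First, $10$, $191$, $6776$ and $61326$ agree with the
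maximum likelihood degrees computed in \cite{HRS14} for square matrices of
size $n-1$ and rank~$r$.  Second, the fiber of~$\Phi$ over the constant
matrix consists of the so-called type~II matrices, which Nomura
\cite{Nom99} classified for $n=5$.  Permuting rows and columns, the
Fourier matrix accounts for $144$ points of~$V$ and the two Potts models
for~$240$, making $384$ in all.
\end{remark}

\section{Degenerating to the identity}
\label{sec:identity}

We now turn to the construction of unitary solutions.  For a unitary
matrix near the identity, the symmetric part of~$P$ controls the sizes of
the entries of its logarithm.  The antisymmetric part of~$P$ is smaller by
one order, and it controls their phases.  This section makes the
separation precise.

Let $\rho=(\rho_{ij})_{i<j\leq n}$ be positive numbers, and let
$\theta=(\theta_{ij})_{i<j<n}$ be a point of the torus
$\Theta=(\RR/2\pi\ZZ)^{\binom{n-1}2}$.  With $\ii=\sqrt{-1}$, let
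$H=H(\rho,\theta)$ be the Hermitian matrix with zero diagonal and entries
$$
  h_{ij}=\rho_{ij}e^{\ii\theta_{ij}}\ \text{ for } i<j<n,
  \qquad h_{in}=\rho_{in}\ \text{ for } i<n .
$$

\begin{defn}
The {\em cubic potential}\/ $f_\rho:\Theta\to\RR$ is
$\frac16\operatorname{tr}H^3=\sum_{i<j<k}\re(h_{ij}h_{jk}h_{ki})$.
Explicitly,
\begin{equation}\label{eq:f}
  f_\rho=\sum_{i<j<n}\rho_{ij}\rho_{in}\rho_{jn}\cos\theta_{ij}
  +\!\sum_{i<j<k<n}\!\rho_{ij}\rho_{ik}\rho_{jk}
  \cos(\theta_{ij}+\theta_{jk}-\theta_{ik}).
\end{equation}
\end{defn}

\begin{prop}\label{p:identity}
If $f_\rho$ has at least $m$ nondegenerate critical points for
some~$\rho$, then $M_n\geq m$.
\end{prop}
\begin{proof}
Consider the $(n-1)^2$ linear functions
$$
  s_{ij}=\tfrac12(p_{ij}+p_{ji})\ \text{ for } i<j\leq n,\qquad
  a_{ij}=\tfrac12(p_{ij}-p_{ji})\ \text{ for } i<j<n .
$$
They are coordinates on~$\cA_\RR$.  Indeed, row~$i$ and column~$i$ have
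equal sums, which determines $p_{in}-p_{ni}$ from the~$a$'s.  All
off-diagonal entries are then known, and the row sums give the diagonal.

Put $U=\exp(\ii tH)$ for real~$t$.  For $i\neq j$ we have
$u_{ij}=\ii t\,h_{ij}-\frac12t^2(H^2)_{ij}+O(t^3)$, and so
$$
  |u_{ij}|^2\ =\ t^2|h_{ij}|^2
  +t^3\sum_{k\neq i,j}\im(h_{ij}h_{jk}h_{ki})+O(t^4).
$$
The coefficient of~$t^3$ changes sign when $i$ and~$j$ are exchanged, and
for $i<j<n$ it equals $-\partial f_\rho/\partial\theta_{ij}$.  Evaluate
the coordinates above on the matrix $(|u_{ij}|^2)$, and define
$$
  \Psi(t,\rho,\theta)\ =\ \big(t^{-2}s_{ij},\ t^{-3}a_{ij}\big).
$$
This map extends real-analytically to $t=0$, where
$$
  \Psi(0,\rho,\theta)\ =\
  \big(\rho_{ij}^2,\ -\partial f_\rho/\partial\theta_{ij}\big).
$$

Suppose that $\theta^1,\ldots,\theta^m$ are distinct nondegenerate
critical points of~$f_{\rho^0}$.  All of the points
$(0,\rho^0,\theta^\nu)$ have the same image $y^0$ under~$\Psi$.  At each
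of them the Jacobian of~$\Psi$ in $(\rho,\theta)$ is block triangular with
invertible diagonal blocks.  The implicit function theorem therefore
provides, for all $(t,y)$ near $(0,y^0)$, solutions
$(\rho^\nu(t,y),\theta^\nu(t,y))$ of $\Psi=y$ that vary continuously and
specialize to $(\rho^0,\theta^\nu)$.  Let $U^\nu(t,y)$ be the
corresponding unitary matrices.  For small $t\neq0$ they have no zero
entries.  They also share one matrix $P(t,y)$ of squared moduli, because
$t$ and~$y$ prescribe all of its coordinates.

To separate their classes, observe that for $i<j<n$ the quantity
$$
  Q_{ij}(U)\ =\ u_{ni}u_{ij}u_{jn}\,\overline{u_{ii}u_{jj}u_{nn}}
$$
is constant on equivalence classes.  The function
$(\ii t)^{-3}Q_{ij}(U^\nu(t,y))$ extends continuously to $(0,y^0)$, with
value $\rho^0_{ij}\rho^0_{in}\rho^0_{jn}e^{\ii\theta^\nu_{ij}}$.  These
values determine~$\nu$.  Hence $U^1(t,y),\ldots,U^m(t,y)$ are pairwise
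inequivalent once $(t,y)$ is close enough to $(0,y^0)$ and $t\neq0$.
Finally, fix a small $t>0$.  As $y$ runs over a neighborhood of~$y^0$, the
matrix $P(t,y)$ runs over an open subset of~$\cA_\RR$.
\end{proof}

\section{Weighted degeneration of the potential}
\label{sec:weights}

It remains to choose $\rho$ so that $f_\rho$ has many critical points.
Group the indices below~$n$ into {\em couples}\/
$\{1,2\},\{3,4\},\ldots$, leaving $n-1$ alone when $n$ is even.  Write
$c(i)=\lceil i/2\rceil$ for $i<n$.  Define weights $\omega_{ij}$ for
$i<j\leq n$ by
\begin{equation}\label{eq:omega}
  \omega_{ij}\ =\
  \begin{cases}
    n      & \text{if } j=n,\\
    c(i)   & \text{if } j<n \text{ and } c(i)=c(j),\\
    2n-c(i)& \text{if } j<n \text{ and } c(i)<c(j).
  \end{cases}
\end{equation}
Written as a symmetric array, the weights for $n=5$ are
$$
  \omega\ =\
  \left[\begin{array}{ccccc}
    \cdot&1&9&9&5\\
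    1&\cdot&9&9&5\\
    9&9&\cdot&2&5\\
    9&9&2&\cdot&5\\
    5&5&5&5&\cdot
  \end{array}\right].
$$
We take $\rho_{ij}=\tau^{\omega_{ij}}$ with $\tau>0$ small.  Think of the
indices as the vertices of a complete graph, and let the {\em weight}\/ of
a triangle be the sum of $\omega$ over its edges.  Each triangle
contributes one term to~(\ref{eq:f}), whose coefficient is $\tau$ raised
to that weight.  The derivative $\partial f_\rho/\partial\theta_{ij}$
involves only the triangles containing the edge~$\{i,j\}$.

\begin{lemma}\label{l:weights}
Let $\{2a-1,2a\}$ be a couple.
\begin{enumerate}
\item
Among the triangles containing this couple, the least weight is $2n+a$.
It is attained only by $\{2a-1,2a,n\}$.
\item
Let $c(i)=a$ and $2a<k<n$.  Among the triangles containing $\{i,k\}$, the
least weight is $4n-a$.  It is attained exactly by $\{i,k,n\}$ and
$\{2a-1,2a,k\}$.
\end{enumerate}
\end{lemma}
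\begin{proof}
Note that $c(j)\leq n/2$ for all $j<n$.  In the first part, the third
vertex~$n$ gives weight $2n+a$.  Any other third vertex contributes two
edges of weight at least $3n/2$ each, so the total is larger.

In the second part, the triangle $\{i,k,n\}$ has weight $(2n-a)+n+n$, and
the triangle $\{2a-1,2a,k\}$ has weight $a+2(2n-a)$.  Both equal $4n-a$.
If the third vertex forms a couple with~$k$, the weight is
$c(k)+2(2n-a)$, which is larger because $c(k)>a$.  In all remaining cases
the three vertices lie below~$n$ and have distinct values of~$c$.  Then
each edge has weight at least $3n/2$, and the total exceeds~$4n$.
\end{proof}

The tie in the second part is the source of the extra solutions.  It ties
the angles $\theta_{2a-1,k}$ and $\theta_{2a,k}$ together through the
function
$$
  g_\gamma(\phi,\psi)\ =\ \cos\phi+\cos\psi+\cos(\gamma+\psi-\phi),
$$
which is the potential of a three-node network as in~\cite{BB82}.  Without
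its last term, this function would have only four critical points.

\begin{lemma}\label{l:six}
For $\gamma\in\{0,\pi\}$, the function $g_\gamma$ has at least six
nondegenerate critical points on $(\RR/2\pi\ZZ)^2$.
\end{lemma}
\begin{proof}
Since $g_\pi(\phi+\pi,\psi+\pi)=-g_0(\phi,\psi)$, we may assume
$\gamma=0$.  The critical equations read
$\sin\phi=\sin(\psi-\phi)=-\sin\psi$.  They hold at
$$
  (0,0),\quad (0,\pi),\quad (\pi,0),\quad (\pi,\pi),\quad
  \pm\big(\tfrac{2\pi}3,-\tfrac{2\pi}3\big).
$$
The Hessian determinant is
$\cos\phi\cos\psi+(\cos\phi+\cos\psi)\cos(\psi-\phi)$.  Its values at
these six points are $3,-1,-1,-1,\frac34,\frac34$.
\end{proof}

\begin{thm}\label{t:main}
For every $n\geq3$, the maximal generic number $M_n$ of inequivalent
$n\times n$ unitary matrices with the same moduli satisfies
$$
  2^{\binom{n-1}{2}}\,(3/2)^{\lfloor (n-2)^2/4\rfloor}
  \ \leq\ M_n\ \leq\ D_n .
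$$
In particular $M_n>2^{\binom{n-1}2}$ for all $n\geq4$, and $M_4=12$.
\end{thm}
\begin{proof}
The upper bound is Lemma~\ref{l:upper}.  For the lower bound, let
$q=\lfloor(n-1)/2\rfloor$ be the number of couples.  Rename the
coordinates on~$\Theta$ as
$$
  \gamma_a=\theta_{2a-1,2a},\qquad
  \phi_{ak}=\theta_{2a-1,k},\qquad \psi_{ak}=\theta_{2a,k},
$$
where $1\leq a\leq q$ and $2a<k<n$.  Every coordinate receives exactly one
name.  The number of pairs $(a,k)$ is
$$
  e\ =\ \sum_{a=1}^q(n-1-2a)\ =\ q(n-2-q)\ =\
  \big\lfloor (n-2)^2/4\big\rfloor ,
$$
and $q+2e=\binom{n-1}2$.

Substitute $\rho_{ij}=\tau^{\omega_{ij}}$ in~(\ref{eq:f}), and rescale the
components of the gradient to
\begin{equation}\label{eq:system}
  \tau^{-(2n+a)}\frac{\partial f_\rho}{\partial\gamma_a},\qquad
  \tau^{-(4n-a)}\frac{\partial f_\rho}{\partial\phi_{ak}},\qquad
  \tau^{-(4n-a)}\frac{\partial f_\rho}{\partial\psi_{ak}}.
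\end{equation}
By Lemma~\ref{l:weights} these are polynomials in~$\tau$ whose
coefficients are smooth functions on~$\Theta$.  The same lemma shows that
at $\tau=0$ they become
\begin{equation}\label{eq:limit}
  -\sin\gamma_a,\qquad
  \frac{\partial g_{\gamma_a}}{\partial\phi}(\phi_{ak},\psi_{ak}),\qquad
  \frac{\partial g_{\gamma_a}}{\partial\psi}(\phi_{ak},\psi_{ak}).
\end{equation}
Choose each $\gamma_a$ from $\{0,\pi\}$.  Then, independently for each
pair $(a,k)$, choose $(\phi_{ak},\psi_{ak})$ from the six points supplied
by Lemma~\ref{l:six}.  This yields $2^q6^e$ common zeros
of~(\ref{eq:limit}).  At each of them the Jacobian matrix is block
triangular.  Its diagonal blocks are the numbers $-\cos\gamma_a=\pm1$ and
the Hessians of the functions~$g_{\gamma_a}$, so it is invertible.

By the implicit function theorem, for small $\tau>0$ the
system~(\ref{eq:system}) still has at least $2^q6^e$ distinct zeros with
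invertible Jacobian.  Its equations are nonzero constant multiples of the
components of the gradient, so these zeros are nondegenerate critical
points of~$f_\rho$.  Proposition~\ref{p:identity} now gives
$$
  M_n\ \geq\ 2^q6^e\ =\ 2^{q+2e}(3/2)^e,
$$
as required.  For $n=4$ we have $q=e=1$, so $M_4\geq12$, while $D_4=12$ by
Corollary~\ref{c:values}.
\end{proof}

For small~$n$ the results are as follows.
$$
\begin{array}{l|rrrr}
  n&3&4&5&6\\\hline
  \text{classical count}&2&8&64&1024\\
  \text{lower bound for }M_n&2&12&144&5184\\
  D_n&2&12&384&74880
\end{array}
$$

\begin{remark}
With the entries of $Y=X^{-1}$ as additional unknowns, a fiber of~$\Phi$
is cut out by the $n^2+(n-1)^2$ equations $XY=I$ and
$x_{ij}y_{ji}=p_{ij}$ for $i,j<n$, all of degree at most two.  B\'ezout's
theorem gives $D_n<4^{n^2}$.  Thus $\log_2M_n$ has order~$n^2$, and
Theorem~\ref{t:main} raises the lower bound for
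$\liminf n^{-2}\log_2M_n$ from $\frac12$ to
$\frac14\log_26\approx0.646$.
\end{remark}

\end{document}
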